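\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{property}[thm]{Property}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rooms}{\mathcal{R}}

\title{Multi-Apartment Rent Division Beyond Quasi-Linear Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-apartment rent division, a group must choose an apartment, assign its rooms and split its rent. Procaccia, Schiffer and Zhang showed that, under quasi-linear utilities, a \emph{negotiated envy-free} solution exists and one can optimize over such solutions in polynomial time. We drop quasi-linearity. Read word for word, their definition can still always be satisfied, but it becomes incompatible with Pareto optimality and NP-hard to optimize even for two players. Our main result concerns the unique extension of their definition that depends only on the indifference curves through the outcome. Solutions satisfying this extension exist for all utilities that decrease continuously and without bound in price, and they are Pareto optimal and individually rational. For piecewise-linear utilities we optimize over them exactly in time $(k+1)^{O(k^2)}N^{O(k+1)}$, where $N$ is the input length and $k$ is the number of players who are not quasi-linear. The earlier theorem is the case $k=0$. Under the Exponential Time Hypothesis, the exponent of $N$ is optimal up to a constant factor.
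\end{abstract}

\section{Introduction}

Roommates who share an apartment must decide who takes which room and who pays what. The usual requirement is \emph{envy-freeness}: at the chosen prices, nobody prefers someone else's room. When utilities are \emph{quasi-linear}, meaning value minus price, the best envy-free solution under any of a broad class of objectives can be computed in polynomial time \citep{GMPZ17}.

\citet{PSZ24} extended this theory to groups that must also choose among several apartments. Their fairness notion is \emph{negotiated envy-freeness}. The players start from an envy-free solution in each apartment. They then trade rent across apartments, keeping each player's total fixed, until all agree on which apartment is best. The main results of that paper are that such a solution exists and that the minimum of polynomially many linear functions of the utilities can be maximized over all such solutions in polynomial time.

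Both results assume quasi-linear utilities, which the authors list as a limitation. The assumption says that how a player compares two rooms does not depend on how well off she is. This is especially restrictive with several apartments, because negotiation can move a player's rent far from where it started. The following example shows what can go wrong.

\begin{example}\label{ex:main}
Two players consider two apartments, each with rent $200$. The table gives the utility of each player for each room at price $p$.
\[
\begin{array}{c|cc|cc}
 & r_{11} & r_{12} & r_{21} & r_{22}\\ \hline
1 & 200-p & 140-p/2 & 100-p & 100-p\\
2 & 100-p & 100-p & 200-p & 200-p
\end{array}
\]
\end{example}

Envy-freeness in apartment $1$ puts player $1$ in room $r_{11}$. Negotiation then raises her rent there to at least $150$, and at such rents she prefers $r_{12}$. As we verify in Appendix~\ref{app:negative}, every negotiated envy-free solution gives both players utility below $54$. Yet both get $60$ if player $1$ takes $r_{12}$ for $160$ and player $2$ takes $r_{11}$ for $40$. The rooms were assigned according to how the players rank them at rents they never end up paying.

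\subsection{Our Contributions}

We first study the definition of \citet{PSZ24} as it stands. We show that a solution exists for general decreasing utilities, and also for non-monotone miserly tenants (Theorem~\ref{thm:plain}). However, Pareto optimality may be unattainable, and optimization is NP-hard for two players with affine utilities (Theorem~\ref{thm:plainhard}).

We then evaluate the starting point at the utility levels that the players finally obtain, and call the resulting notion \emph{compensated negotiated envy-freeness}. It coincides with negotiated envy-freeness for quasi-linear utilities. It is the only extension that, like envy-freeness itself, depends only on the indifference curves through the outcome. Our main results are the following.

\begin{itemize}
\item A compensated negotiated envy-free solution always exists (Theorem~\ref{thm:exist}). Every such solution is Pareto optimal and, under the usual normalization, individually rational.
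\item Suppose $k$ players have arbitrary piecewise-linear utilities and the rest are quasi-linear. Every objective treated by \citet{PSZ24} can be optimized exactly in time $(k+1)^{O(k^2)}N^{O(k+1)}$, for any number of players and apartments (Theorem~\ref{thm:opt}). In particular, a group of any fixed size needs no quasi-linearity at all.
\item Polynomial time for all $k$ is out of reach. Under the Exponential Time Hypothesis (ETH), no algorithm runs in time $g(k)N^{o(k)}$, even for one apartment. With two apartments and unbounded $k$, finding any solution is PPAD-hard (Theorem~\ref{thm:lower}).
\end{itemize}

\subsection{Related Work}

The closest work is that of \citet{PSZ24}, whose model, objectives and linear program we build on. We know of no earlier result for their model beyond quasi-linear utilities.

For a single apartment, existence without quasi-linearity is classical \citep{Sven83,ADG91,Su99}; see also \citet{Seg22}. \citet{ABR18} give an approximation scheme for piecewise-linear utilities, and an exact algorithm that finds an envy-free solution when the number of players is fixed. Budgets are studied by \citet{PVY18}, \citet{Vel20} and \citet{GTV25}. None of these papers involves a choice among apartments.

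Several of our tools come from elsewhere. Replacing a player by a quasi-linear one whose values are read off an indifference curve goes back to the compensation functions of \citet{DG85}. \citet{BEJKT20} use these \emph{Hicksian valuations}, with a fixed point in utility levels, to prove existence of competitive equilibria, and our proof of Theorem~\ref{thm:exist} follows their strategy. Our algorithm uses the exchange property of valuated matroids \citep{DW92}. Its shortlists are in the spirit of representative sets \citep{FLPS13}, and we count their changes by a rank argument familiar from parametric matroid optimization. \citet{DK08} used cell enumeration for markets with few agents.

\section{Model}

There are $n$ players and $m$ apartments. Apartment $j$ has rent $R_j$ and a set $\Rooms_j$ of $n$ rooms. Player $i$ has utility $u_{ir}(p)$ for room $r$ at price $p$. Unless stated otherwise, we assume only that each $u_{ir}$ is a continuous, strictly decreasing bijection of $\R$. Its inverse is denoted by $w_{ir}$, so $w_{ir}(\tau)$ is the most that $i$ can pay for $r$ and still have utility $\tau$.

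A player is \emph{quasi-linear} if $u_{ir}(p)=V_i(r)-p$ for some real values $V_i(r)$, which need not be nonnegative or normalized. Otherwise she is \emph{special}. We write $k$ for the number of special players.

An assignment $A$ consists of a bijection $A_j:[n]\to\Rooms_j$ for each $j$. A price matrix $P$ gives real prices with $\sum_{r\in\Rooms_j}P(r)=R_j$ for each $j$. A \emph{solution} is a triple $(A,P,j^*)$, where $j^*$ is the chosen apartment. Let $U_i(A_j,P)=u_{i,A_j(i)}(P(A_j(i)))$. The \emph{utility vector} $t$ of the solution is given by $t_i=U_i(A_{j^*},P)$.

The solution satisfies \emph{consensus} if $t_i\ge U_i(A_j,P)$ for all $i,j$. Equivalently,
\begin{equation}\label{eq:cons}
P(A_j(i))\ge w_{i,A_j(i)}(t_i)\quad\text{for all } i,j,\text{ with equality when } j=j^*.
\end{equation}
A pair $(A,Q)$ is \emph{individually envy-free} if $U_i(A_j,Q)\ge u_{ir}(Q(r))$ for all $i,j$ and $r\in\Rooms_j$.

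\begin{definition}[\citealp{PSZ24}]\label{def:nef}
A solution $(A,P,j^*)$ is \textbf{negotiated envy-free} if it satisfies consensus and there is an individually envy-free pair $(A,Q)$ with
\begin{equation}\label{eq:total}
\sum_j P(A_j(i))=\sum_j Q(A_j(i))\quad\text{for all } i.
\end{equation}
\end{definition}

Those authors show that \eqref{eq:total} holds exactly when $P$ can be reached from $Q$ by bilateral trades of rent. That fact concerns prices only, so it remains true here.

In computational statements, each $u_{ir}$ is piecewise linear and is given by a list of rational pieces. An \emph{objective} is a list of linear functions $f_1,\dots,f_d:\R^n\to\R$, and the goal is to maximize $\min_h f_h(t)$. Maximin and equitability are examples. The length of the whole input is $N$.

\section{Negotiated Envy-Freeness for General Utilities}

We begin by applying Definition~\ref{def:nef} unchanged. Existence survives, and consensus can be reached from every starting point.

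\begin{thm}\label{thm:plain}
\leavevmode
\begin{enumerate}
\item[(a)] Every instance has a negotiated envy-free solution. Moreover, for every individually envy-free $(A,Q)$, some solution $(A,P,j^*)$ satisfies consensus and \eqref{eq:total}. Given $(A,Q)$ and piecewise-linear utilities, one that maximizes $\min_i t_i$ can be found in polynomial time.
\item[(b)] Suppose instead that rents are positive and that the $u_{ir}:[0,\infty)\to\R$ are continuous, not necessarily monotone, and \emph{miserly}: $u_{ir}(0)\ge u_{ir'}(p)$ for all $i,r,r',p$. Then there is a negotiated envy-free solution with $P,Q\ge0$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:plain}. The other guarantees of the quasi-linear theory are lost, as we prove in Appendix~\ref{app:negative}.

\begin{thm}\label{thm:plainhard}
With two players and affine utilities, it can happen that no negotiated envy-free solution is Pareto optimal. In the same setting, it is NP-hard to decide whether some negotiated envy-free solution has $\min_i t_i\ge0$.
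\end{thm}

\section{Compensated Negotiated Envy-Freeness}

\subsection{Definition and Motivation}

Show the players a proposed solution with utility vector $t$, and ask each of them what rent for each room would leave her exactly as well off. The answers
\[
V^t_i(r)=w_{ir}(t_i)
\]
define a quasi-linear instance $V^t$ with the same rooms and rents. We require the proposal to be fair according to these answers.

\begin{definition}\label{def:cnef}
A solution with utility vector $t$ is \textbf{compensated negotiated envy-free (CNEF)} if it is negotiated envy-free in the quasi-linear instance $V^t$.
\end{definition}

In $V^t$ the solution gives everyone utility $0$, so consensus in $V^t$ is again \eqref{eq:cons}. Thus $(A,P,j^*)$ is CNEF if and only if it satisfies consensus for the true utilities and some price matrix $Q$ satisfies \eqref{eq:total} and
\begin{equation}\label{eq:cef}
w_{i,A_j(i)}(t_i)-Q(A_j(i))\ \ge\ w_{ir}(t_i)-Q(r)\quad\text{for all } i,j\text{ and } r\in\Rooms_j.
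\end{equation}
In Example~\ref{ex:main}, the outcome with utilities $(60,60)$ is CNEF. Take $Q\equiv100$, and let the players pay $40$ and $160$, respectively, in apartment $2$.

\subsection{Properties}

Call a solution concept \emph{local} if, for given rooms and rents, whether it accepts a solution depends on the utilities only through the numbers $w_{ir}(t_i)$. These numbers describe the indifference curves through the outcome. Single-apartment envy-freeness and consensus are both local. The following properties are proved in Appendix~\ref{app:properties}.

\begin{property}[Unique local extension]\label{p:unique}
CNEF is the only local solution concept that agrees with negotiated envy-freeness on all quasi-linear instances.
\end{property}

\begin{property}[One apartment]\label{p:single}
If $m=1$, a solution is CNEF if and only if it is envy-free.
\end{property}

\begin{property}[Pareto optimality]\label{p:po}
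No solution Pareto dominates a CNEF solution.
\end{property}

\begin{property}[Individual rationality]\label{p:ir}
If $\sum_r w_{ir}(0)\ge\sum_jR_j$, where $r$ ranges over all $mn$ rooms, then $t_i\ge0$ in every CNEF solution.
\end{property}

For quasi-linear players, the hypothesis of Property~\ref{p:ir} follows from the normalization used by \citet{PSZ24}.

\subsection{Existence}

\begin{thm}\label{thm:exist}
Every instance has a CNEF solution.
\end{thm}

\begin{proof}[Proof sketch]
To each $t$ we attach a convex set of utility vectors of negotiated envy-free solutions of $V^t$. We want this set to contain $0$. We move $t$ in the direction of a vector in the set, staying inside a large box, and take a fixed point. Proportionality keeps the lower faces of the box from binding, and the rents do the same for the upper faces. The full proof is in Appendix~\ref{app:exist}.
\end{proof}

\subsection{Polynomial-Time Optimization}

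We now state our main theorem.

\begin{thm}\label{thm:opt}
Given an instance with piecewise-linear utilities and $k$ special players, and linear functions $f_1,\dots,f_d$, a CNEF solution that maximizes $\min_hf_h(t)$ over all CNEF solutions can be computed exactly in time $(k+1)^{O(k^2)}N^{O(k+1)}$.
\end{thm}

When $k=0$, one welfare-maximizing assignment serves for all solutions. When $k>0$, the right assignment depends on the unknown vector $t$, though only through its $k$ special coordinates. We therefore divide $\R^k$ into regions that each need a single assignment. Each apartment has up to $n^k$ placements of the special players, and comparing all of them would give an exponent of order $k^2$. To obtain the optimal exponent, we show that each special player can be confined to $k$ rooms determined by \emph{her own} utility level alone.

Fix an apartment $j$. For a set $S$ of $k$ of its rooms, let $\omega(S)$ be the maximum total value of a matching of the $n-k$ quasi-linear players to the rooms of $\Rooms_j\setminus S$. A \emph{shortlist} for special player $i$ at level $\tau$ is a $k$-set $B\subseteq\Rooms_j$ that maximizes
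\[
g_{i,\tau}(B)=\omega(B)+\sum_{r\in B}w_{ir}(\tau).
\]
These are the rooms that $k$ copies of $i$ would occupy if they replaced the special players.

\begin{lemma}\label{lem:short}
Let $t\in\R^n$, and for each special player $i$ let $B_i$ be a shortlist at level $t_i$. Then some welfare-maximizing assignment of apartment $j$ in $V^t$ gives every special player $i$ a room in $B_i$.
\end{lemma}

\begin{lemma}\label{lem:sweep}
Suppose that $w_{ir}$ is affine on $[\alpha,\beta]$ for all $r\in\Rooms_j$, where $\alpha<\beta$. In polynomial time one can split $[\alpha,\beta]$ into at most $kn+1$ closed intervals of positive length, and find for each a set that is a shortlist for $i$ throughout that interval.
\end{lemma}

Algorithm~\ref{alg} combines these lemmas with a priori bounds $L_i\le t_i\le H_i$, defined in Appendix~\ref{app:prelim}. The lemmas and the theorem are proved in Appendix~\ref{app:opt}.

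\begin{algorithm}[htb]
\caption{Optimizing over CNEF solutions}\label{alg}
\begin{enumerate}
\item For each special player $i$, split $[L_i,H_i]$ into closed intervals on each of which every $w_{ir}$ is affine and $i$ has a fixed shortlist in every apartment. A \emph{box} is a product of such intervals, one for each special player.
\item For each box and apartment, list the \emph{candidates}: place the special players in distinct rooms from their shortlists in every possible way, and complete each placement by an optimal matching of the other players.
\item Cut each box by the hyperplanes on which two candidates for the same apartment have equal welfare in $V^t$. For each full-dimensional cell, let $A$ consist of a best candidate for each apartment.
\item For each such box and $A$, and each $j^*$, solve the following linear program in $(t,P,Q,z)$. Maximize $z$ subject to $z\le f_h(t)$ for all $h$, constraints \eqref{eq:cons}, \eqref{eq:total} and \eqref{eq:cef}, $P$ and $Q$ being price matrices, and the special coordinates of $t$ lying in the box. Return the best solution found.
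\end{enumerate}
\end{algorithm}

\subsection{Lower Bounds}

One would most like an algorithm that is polynomial for all $k$. The next theorem, proved in Appendix~\ref{app:lower}, rules this out under standard assumptions.

\begin{thm}\label{thm:lower}
Consider piecewise-linear utilities, with $k$ part of the input.
\begin{enumerate}
\item[(a)] For $m=1$, it is NP-hard to distinguish whether the optimum in Theorem~\ref{thm:opt} is at least $1$ or at most $0$. Unless ETH fails, this cannot be done in time $g(k)N^{o(k)}$ for any computable $g$.
\item[(b)] For $m=2$, it is PPAD-hard to find a CNEF solution.
\end{enumerate}
\end{thm}

Since part (a) uses one apartment, it applies to every fairness notion that reduces to envy-freeness when $m=1$.

\section{Discussion}

\subsection{Limitations}

The starting point $Q$ of a CNEF solution is envy-free for the compensated values, but it need not be envy-free for the true utilities. Example~\ref{ex:main} shows that the latter requirement conflicts with Pareto optimality. A group that insists on it can use Theorem~\ref{thm:plain} instead. Our utilities can express arbitrarily steep soft budgets, but not hard ones. As in the quasi-linear theory, prices may be negative, except in Theorem~\ref{thm:plain}(b).

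\subsection{Extensions}

Algorithm~\ref{alg} lists polytopes whose projections cover exactly the utility vectors of CNEF solutions. It therefore handles any function of $t$ that can be optimized over a polytope. We do not know whether the factor $(k+1)^{O(k^2)}$ can be removed. Our ETH bound uses an objective built for the reduction, so we also leave open whether the maximin objective admits time $g(k)N^{O(1)}$.

\appendix

\section{Attainable Utility Vectors}\label{app:prelim}

For an assignment $A$ and $t\in\R^n$, let $e_j(A,t)=\sum_iw_{i,A_j(i)}(t_i)-R_j$. This is the welfare of $A_j$ in $V^t$. Let $W_j(t)$ be its maximum over $A_j$, and let $W(t)=\max_jW_j(t)$. These functions are continuous and strictly decreasing in each $t_i$.

\begin{lemma}\label{lem:transport}
Fix $A$ and numbers $b_i$ with $\sum_ib_i=\sum_jR_j$. There is a solution $(A,P,j^*)$ with utility vector $t$ that satisfies consensus and $\sum_jP(A_j(i))=b_i$ for all $i$ if and only if
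\[
\sum_jw_{i,A_j(i)}(t_i)\le b_i\quad\text{for all }i,\qquad\text{and}\qquad\max_je_j(A,t)=0.
\]
\end{lemma}

\begin{proof}
For necessity, sum \eqref{eq:cons} over $j$ and, separately, over $i$. For sufficiency, let $\alpha_i=b_i-\sum_jw_{i,A_j(i)}(t_i)$ and $\beta_j=-e_j(A,t)$. These numbers are nonnegative, and $\sum_i\alpha_i=\sum_j\beta_j=:\sigma$. Set
\[
P(A_j(i))=w_{i,A_j(i)}(t_i)+\alpha_i\beta_j/\sigma,
\]
omitting the last term if $\sigma=0$. The sums over $i$ and over $j$ are $R_j$ and $b_i$, respectively, and \eqref{eq:cons} holds for any $j^*$ with $\beta_{j^*}=0$.
\end{proof}

The next lemma collects standard facts about one apartment. Define the convex set
\[
E_j(t)=\Big\{q\in\R^n:\ \sum_iq_i=W_j(t),\quad \sum_{r\in\Rooms_j}\max_i\big(w_{ir}(t_i)-q_i\big)\le R_j\Big\}.
\]

\begin{lemma}\label{lem:one}
The following hold in the instance $V^t$.
\begin{enumerate}
\item[(a)] An envy-free solution of apartment $j$ maximizes welfare, and its utility vector is in $E_j(t)$.
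\item[(b)] If $q\in E_j(t)$ and $A_j$ maximizes welfare, then some prices make $A_j$ envy-free with utility vector $q$.
\item[(c)] $E_j(t)$ is nonempty, and each $q\in E_j(t)$ satisfies $nq_i\ge\sum_{r\in\Rooms_j}w_{ir}(t_i)-R_j$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the inequalities
\begin{equation}\label{eq:dual}
q_i+Q(r)\ge w_{ir}(t_i)\quad\text{for all } i\text{ and } r\in\Rooms_j.
\end{equation}
A vector $q$ is in $E_j(t)$ exactly when $\sum_iq_i=W_j(t)$ and \eqref{eq:dual} holds for some prices $Q$ summing to $R_j$.

For (a), envy-freeness says that \eqref{eq:dual} holds, with equality on assigned pairs. Summing along any assignment shows that its welfare is at most $\sum_iq_i$. For (b), summing \eqref{eq:dual} along $A_j$ gives an equality, so it is tight on every assigned pair. For (c), duality for the assignment problem gives $q,Q$ satisfying \eqref{eq:dual} with $\sum_iq_i+\sum_rQ(r)=W_j(t)+R_j$. Shifting a constant between $q$ and $Q$ makes $Q$ sum to $R_j$. The last claim follows by summing \eqref{eq:dual} over $r$.
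\end{proof}

\begin{lemma}\label{lem:char}
A vector $t$ is the utility vector of a CNEF solution if and only if $W(t)=0$ and there are $q^j\in E_j(t)$ with $\sum_jq^j\le0$ coordinatewise. In that case, the solution can be taken to use any assignment that maximizes welfare in $V^t$ in every apartment.
\end{lemma}

\begin{proof}
Suppose $(A,Q)$ is individually envy-free in $V^t$, with utility vector $q^j$ in apartment $j$. By Lemma~\ref{lem:one}(a), $q^j\in E_j(t)$ and $e_j(A,t)=W_j(t)$. With $b_i=\sum_jQ(A_j(i))$, the conditions of Lemma~\ref{lem:transport} become $\sum_jq^j\le0$ and $W(t)=0$. This proves necessity. Conversely, given the $q^j$ and any welfare-maximizing $A$, Lemma~\ref{lem:one}(b) supplies $Q$ and Lemma~\ref{lem:transport} supplies $P$ and $j^*$.
\end{proof}

Define $L_i$ by $\sum_rw_{ir}(L_i)=\sum_jR_j$, where $r$ ranges over all rooms. Choose $H_i>L_i$ so large that
\[
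\max_rw_{ir}(H_i)+\sum_{i'\ne i}\max_rw_{i'r}(L_{i'})<\min_jR_j.
\]
For piecewise-linear utilities, these numbers are computable in polynomial time. Lemma~\ref{lem:one}(c) and the choice of $H$ give, respectively,
\begin{align}
n\sum_jq_i^j&\ge\sum_r\big(w_{ir}(t_i)-w_{ir}(L_i)\big)&&\text{whenever } q^j\in E_j(t)\text{ for all }j,\label{eq:low}\\
W(t)&<0&&\text{whenever } t\ge L\text{ and } t_i\ge H_i\text{ for some }i.\label{eq:high}
\end{align}
By Lemma~\ref{lem:char}, every CNEF utility vector therefore satisfies $L\le t\le H$.

\section{Proofs of Properties and Existence}

\subsection{Proofs of Properties \ref{p:unique}--\ref{p:ir}}\label{app:properties}

\emph{Property~\ref{p:unique}.} CNEF is local by definition. In a quasi-linear instance, $V^t_i(r)=V_i(r)-t_i$. Subtracting a constant from all values of a player does not affect Definition~\ref{def:nef}, so the two notions agree there. Now take any instance and a solution with utility vector $t$. In $V^t$, this solution has utility vector $0$ and the same indifference curves. A local concept therefore accepts it in the original instance exactly when it accepts it in $V^t$. This determines the concept.

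\emph{Property~\ref{p:single}.} If $m=1$, then \eqref{eq:total} forces $Q=P$, and the left side of \eqref{eq:cef} is $0$. So \eqref{eq:cef} says $P(r)\ge w_{ir}(t_i)$, which is equivalent to $u_{ir}(P(r))\le t_i$.

\emph{Property~\ref{p:po}.} Suppose $(A',P',j')$ has utility vector $t'\ge t$ with $t'\ne t$. Then $0=e_{j'}(A',t')<e_{j'}(A',t)\le W(t)$, contradicting Lemma~\ref{lem:char}.

\emph{Property~\ref{p:ir}.} The hypothesis gives $L_i\ge0$, and we showed that $t_i\ge L_i$. \qed

\subsection{Proof of Theorem \ref{thm:exist}}\label{app:exist}

Let $D=\prod_i[L_i,H_i]$. For $t\in D$, define
\[
X(t)=\Big\{\frac1m\sum_jq^j+\frac1n\Big(W(t)-\frac1m\sum_jW_j(t)\Big)\mathbf 1:\ q^j\in E_j(t)\text{ for all }j\Big\}.
\]
Each $x\in X(t)$ satisfies $\sum_ix_i=W(t)$ and $x\ge\frac1m\sum_jq^j$ for the corresponding $q^j$. The correspondences $E_j$ have nonempty convex values and closed graphs. They are bounded on $D$ by Lemma~\ref{lem:one}(c), since the sum of coordinates is $W_j(t)$. Hence $X$ has nonempty convex values and a closed graph, and its values lie in some compact convex set $K$.

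Let $\Pi$ be the coordinatewise projection onto $D$. Kakutani's theorem, applied on $D\times K$ to $(t,x)\mapsto\{\Pi(t+x)\}\times X(t)$, gives $t\in D$ and $x\in X(t)$ with $t=\Pi(t+x)$.

If $x_i<0$, then $t_i=L_i$. But then \eqref{eq:low} gives $x_i\ge\frac1m\sum_jq_i^j\ge0$, a contradiction. So $x\ge0$, and hence $W(t)\ge0$. If $x_i>0$, then $t_i=H_i$, which contradicts \eqref{eq:high}. Thus $x=0$. It follows that $W(t)=0$ and $\sum_jq^j\le0$, and Lemma~\ref{lem:char} completes the proof. \qed

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

We first recall why $g=g_{i,\tau}$ has the exchange property: for all $k$-sets $S,B\subseteq\Rooms_j$ and $r\in S\setminus B$, there is $b\in B\setminus S$ with
\begin{equation}\label{eq:exchange}
g(S)+g(B)\le g(S-r+b)+g(B-b+r).
\end{equation}
The terms $w_{ir}(\tau)$ contribute equally to both sides, so it suffices to treat $\omega$. Let $\mu$ and $\mu'$ be matchings attaining $\omega(S)$ and $\omega(B)$. Both cover all quasi-linear players, and only $\mu'$ covers $r$. The alternating path from $r$ therefore ends at a room $b$ covered only by $\mu$, so $b\in B\setminus S$. Exchanging the two matchings along this path preserves their total value. The new matchings miss $S-r+b$ and $B-b+r$, which proves \eqref{eq:exchange}.

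\begin{proof}[Proof of Lemma~\ref{lem:short}]
A placement $\rho$ of the special players in distinct rooms, with image $S$, has best completion of welfare
\[
\omega(S)+\sum_{i\text{ special}}w_{i,\rho(i)}(t_i),
\]
up to a term independent of $\rho$. Among optimal placements, take one that maximizes the number of $i$ with $\rho(i)\in B_i$. Suppose $r=\rho(i)\notin B_i$, and apply \eqref{eq:exchange} to $g=g_{i,t_i}$, $S$ and $B_i$. Since $B_i$ maximizes $g$, we obtain $b\in B_i\setminus S$ with $g(S-r+b)\ge g(S)$. That is,
\[
\omega(S-r+b)+w_{ib}(t_i)\ge\omega(S)+w_{ir}(t_i).
\]
No special player occupies $b$. Moving $i$ to $b$ thus gives an optimal placement with one more player on her shortlist, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
A set $B$ that no single swap improves is a shortlist. To see this, take a maximizer $S$ of $g$ with $|S\setminus B|$ smallest. If $S\ne B$, then \eqref{eq:exchange} gives a maximizer $S-r+b$ that is closer to $B$.

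Find a shortlist $B$ at $\tau=\alpha$ by solving an assignment problem with $k$ copies of $i$. Increase $\tau$ as long as no swap improves $B$, so that $B$ remains a shortlist. If we stop before $\beta$, some set $B-b+r$ ties with $B$ at $\tau$ and is better just beyond $\tau$. Then $w_{ir}$ has strictly larger slope than $w_{ib}$. Replace $B$ by $B-b+r$, which is also a shortlist at $\tau$, and continue.

Number the rooms $1,\dots,n$ in nondecreasing order of slope. Every swap strictly increases the sum of the numbers in $B$, so there are at most $kn$ swaps. Each stopping point is found by comparing at most $kn$ affine functions with that of $B$. Their coefficients come from the input and from assignment problems, so all numbers have polynomial length. Finally, discard intervals of length zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\emph{Correctness.} On a box, every $w_{ir}(t_i)$ is affine in $t$, so the programs in Step 4 are linear. Any feasible point is a CNEF solution with utility vector $t$. In particular, the programs are bounded.

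Conversely, let $t$ be the utility vector of a CNEF solution. Since $L\le t\le H$, its special coordinates lie in some box, and in the closure of some full-dimensional cell of that box. The difference in welfare between two candidates for an apartment is an affine function of the special coordinates alone, and it has constant sign on the cell. The candidate $A_j$ chosen for the cell is thus a best candidate at $t$, by continuity. By Lemma~\ref{lem:short}, it maximizes welfare in $V^t$ among all assignments. By Lemma~\ref{lem:char}, $t$ is feasible in the program for this box, this $A$ and some $j^*$. Together with Theorem~\ref{thm:exist}, this shows that the algorithm returns an optimal solution.

\emph{Running time.} For $k=0$ there is a single assignment and there are $m$ programs. Let $k\ge1$. In Step 1, we cut $[L_i,H_i]$ at all breakpoints of the functions $w_{ir}$, apply Lemma~\ref{lem:sweep} to each piece and apartment, and take the common refinement over apartments. This gives $N^{O(1)}$ intervals per special player, and hence $N^{O(k)}$ boxes.

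In each box, an apartment has at most $k^k$ candidates, so Step 3 uses $s\le mk^{2k}$ hyperplanes in $\R^k$. They form at most $(s+1)^k$ full-dimensional cells. We list the cells by inserting the hyperplanes one at a time and testing both sides of each existing cell by linear programming. This takes $(s+1)^k(s+N)^{O(1)}$ time. Each cell leads to $m$ programs of size $N^{O(1)}$. The total is $(k+1)^{O(k^2)}N^{O(k+1)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

In both reductions we specify the inverse utilities $w_{ir}$.

\subsection{One Apartment}

Deciding whether a graph on $[\nu]$ has a $k$-clique is NP-hard. Unless ETH fails, it cannot be decided in time $g(k)\nu^{o(k)}$ for any computable $g$ \citep{CHKX06}. We give a polynomial reduction with $k$ special players, assuming $k,\nu\ge2$.

Let $I_v=[4v-2,4v+2]$ for $v\in[\nu]$, except that $I_1$ extends to $-\infty$ and $I_\nu$ extends to $+\infty$. These intervals cover $\R$. Let $\varphi_v(\tau)=\max\{0,1-\operatorname{dist}(\tau,I_v)/2\}$. Then $\varphi_v=1$ on $I_v$, and $\varphi_v(4v')=0$ for $v'\ne v$.

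The players are $a\in[k]$, the pairs $(a,v)\in[k]\times[\nu]$, and one further player $0$. Each player $i$ has a home room $h_i$. Let $M=5n\nu$, and let the rent be $nM$. Set $w_{i,h_{i'}}(\tau)=c_{ii'}(\tau)-\tau$, where
\[
c_{ii}=M,\qquad c_{a,(a,v)}(\tau)=M-1+\varphi_v(\tau),\qquad c_{ii'}=0\text{ otherwise}.
\]
These functions are strictly decreasing, since $\varphi_v$ has slope at most $1/2$. Only the players $a\in[k]$ are special.

Always $c_{ii'}\le M$, and every assignment other than the home assignment uses a pair with $c_{ii'}=0$. So the home assignment is the unique welfare maximizer in every $V^t$. By Property~\ref{p:single} and Lemma~\ref{lem:one}(a), every envy-free solution uses it, with prices $M-t_i$. The envy-free utility vectors are therefore exactly those with
\begin{equation}\label{eq:clique}
\sum_it_i=0,\qquad t_i-t_{i'}\ge c_{ii'}(t_i)-M\quad\text{for all }i,i'.
\end{equation}
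Write $y_{av}=t_a-t_{(a,v)}$. The objective consists of the functions $-y_{av}-y_{a'v'}$, for all $a\ne a'$ and all $v,v'$ that are equal or nonadjacent.

Suppose there is no $k$-clique, and let $t$ satisfy \eqref{eq:clique}. Choose $v_a$ with $t_a\in I_{v_a}$. Then $y_{av_a}\ge0$ for every $a$. Two of the $v_a$ are equal or nonadjacent, so the objective is at most $0$.

Suppose $v_1,\dots,v_k$ is a clique. Set $t_a=t_{(a,v_a)}=4v_a$ and $t_{(a,v)}=4v_a+1$ for $v\ne v_a$, and choose $t_0$ so that $\sum_it_i=0$. All differences $t_i-t_{i'}$ are at least $-M$, and $y_{av}=\varphi_v(t_a)-1$. So \eqref{eq:clique} holds. Every function in the objective involves at least one $y_{av}$ equal to $-1$, and all $y_{av}\le0$. The objective is thus at least $1$. \qed

\subsection{Two Apartments}

We reduce from \textsc{Pure-Circuit}, which is PPAD-complete \citep{DFHM22}. An instance has variables, each the output of exactly one gate. The task is to give them values in $\{0,1,\bot\}$ subject to two kinds of gates.
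\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. Some output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}
Let $a(v)$ and $b(v)$ be the inputs of the gate with output $v$, where $a(v)=b(v)$ for PURIFY.

\paragraph{Construction.}
Create three nodes $X_v,Y_v,Z_v$ per variable, and let $G$ be the number of nodes. Add a root $0$ and form two trees, with edges from parent to child as follows:
\[
T_1:\ 0\to X_v,\ \ X_{a(v)}\to Z_v,\ \ Z_v\to Y_v;\qquad
T_2:\ 0\to Y_v,\ \ Y_{b(v)}\to Z_v,\ \ Z_v\to X_v.
\]
Write $p_j(g)$ for the parent of node $g$ in $T_j$. Each node has a continuous function $\psi_g$ that is affine on one interval and constant on either side of it.
\begin{itemize}
\item $\psi_{Z_v}$ rises from $0$ to $10$ on $[0.2,0.8]$. If $v$ is the second output of a PURIFY gate, the interval is $[1.2,1.8]$ instead.
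\item $\psi_{X_v}=\psi_{Y_v}$ rises from $0$ to $1$ on $[2,9]$ if $v$ is a PURIFY output. It falls from $1$ to $0$ on $[2,9]$ if $v$ is a NOR output.
\end{itemize}
There are $n=420G$ players: two \emph{twins} for each node, and $418G$ \emph{dummies}. For each node $g$, apartment $j$ has one room of type $g$ and one of type $p_j(g)$. It also has $418G$ further rooms of type $0$. Let $M=21G$, and let both rents be $nM$.

In apartment $j$, a twin of $g$ has $w(\tau)=M-\tau-2\psi_g(\tau)$ for rooms of type $g$, and $w(\tau)=M-\tau$ for rooms of type $p_j(g)$. A dummy has $w(\tau)=M-\tau$ for rooms of type $0$. We call these pairs \emph{suitable}. All other pairs have $w(\tau)=-\tau$. Every $\psi_g$ has slope at least $-1/7$, so all these functions are strictly decreasing.

\paragraph{Utilities in a CNEF solution.}
Since $M>20G$, a welfare-maximizing assignment in any $V^t$ uses only suitable pairs. In such an assignment, one twin of $g$ has a room of type $g$ and the other has a room of type $p_j(g)$. This follows by induction from the leaves: the twins of the children of $g$ take all but one room of type $g$, and only a twin of $g$ can take the last one. Denoting the twins by $g'$ and $g''$, we get
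\begin{equation}\label{eq:welfare}
W_1(t)=W_2(t)=-\sum_it_i-2\sum_g\min\{\psi_g(t_{g'}),\psi_g(t_{g''})\}.
\end{equation}

Take a CNEF solution with starting prices $Q$, and let $q_i^j=\max_{r\in\Rooms_j}(w_{ir}(t_i)-Q(r))$. As in Lemma~\ref{lem:char}, $q^1+q^2\le0$, and the coordinates of this vector sum to $W_1(t)+W_2(t)=0$. So $q^1_i+q^2_i=0$ for every $i$. Given $Q$, the left side is a strictly decreasing function of $t_i$, and it is the same function for two twins. Hence the twins of $g$ have a common utility $t_g$. Put $y_g=\psi_g(t_g)$.

By \eqref{eq:cef}, all rooms of type $h$ in apartment $j$ have the same $Q$-price $\pi_j(h)$. Twins have identical values in $V^t$, so they are indifferent between their two rooms. This gives $\pi_j(g)=\pi_j(p_j(g))-2y_g$. The equation $q^1_i+q^2_i=0$ now reads
\[
t_g=M-\tfrac12\big(\pi_1(p_1(g))+\pi_2(p_2(g))\big).
\]
Likewise, every dummy has utility $c=M-\frac12(\pi_1(0)+\pi_2(0))$. Following the two trees to the root yields
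\[
t_{Z_v}=c+y_{X_{a(v)}}+y_{Y_{b(v)}},\qquad
t_{X_v}=c+y_{Z_v}+y_{Y_{b(v)}},\qquad
t_{Y_v}=c+y_{Z_v}+y_{X_{a(v)}}.
\]
In particular, $0\le t_g-c\le11$. Since \eqref{eq:welfare} vanishes, $nc=-2\sum_g(t_g-c+y_g)\in[-42G,0]$. Hence $-0.1\le c\le0$.

\paragraph{Decoding.}
Give $v$ the value $0$ if $y_{X_v}=y_{Y_v}=0$, the value $1$ if $y_{X_v}=y_{Y_v}=1$, and $\bot$ otherwise. If $y_{Z_v}=0$, then $t_{X_v},t_{Y_v}\le1$, so $v$ has value $0$ as a PURIFY output and $1$ as a NOR output. If $y_{Z_v}=10$, then $t_{X_v},t_{Y_v}\ge9.9$, and the values are the opposite.

For a NOR gate with output $v$, two inputs $0$ give $t_{Z_v}\le0$, and an input $1$ gives $t_{Z_v}\ge0.9$. The output is correct in both cases. For a PURIFY gate with outputs $v,v'$, we have $t_{Z_v}=t_{Z_{v'}}$. This number is at most $0$ on input $0$ and at least $1.9$ on input $1$, so these inputs are copied. On any input it is at least $0.8$ or at most $1.2$, so $v$ has value $1$ or $v'$ has value $0$. All gates are satisfied. \qed

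\section{Proofs for the Unchanged Definition}

\subsection{Proof of Theorem \ref{thm:plain}}\label{app:plain}

\emph{Part (a).} An individually envy-free pair exists, for instance by Theorem~\ref{thm:exist} and Property~\ref{p:single} applied to each apartment. Fix any such pair $(A,Q)$ and let $b_i=\sum_jQ(A_j(i))$. Define $t^0_i$ by $\sum_jw_{i,A_j(i)}(t^0_i)=b_i$. By Lemma~\ref{lem:transport}, the utility vectors reachable from $(A,Q)$ with consensus are those with $t\ge t^0$ and $\max_je_j(A,t)=0$.

For $z\ge z_0:=\min_it^0_i$, let $t_i(z)=\max\{t_i^0,z\}$ and $F(z)=\max_je_j(A,t(z))$. The function $F$ is continuous and strictly decreasing, and it tends to $-\infty$. Also $F(z_0)\ge0$, because $\sum_je_j(A,t^0)=0$. So $F$ has a unique zero $z^*$. The vector $t(z^*)$ is reachable and has minimum $z^*$. If $t\ge t^0$ has minimum $z>z^*$, then $\max_je_j(A,t)\le F(z)<0$, so $t$ is not reachable.

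For piecewise-linear utilities, each $t_i^0$ and $z^*$ is a root of one of polynomially many explicit monotone piecewise-linear functions. Lemma~\ref{lem:transport} then gives $P$.

\emph{Part (b).} The theorem of \citet{Su99} gives an envy-free solution with nonnegative prices in one apartment, provided that each player always has a favorite room, the set of prices at which a given room is a favorite is closed, and a free room is always a favorite. These conditions hold here. So there is an individually envy-free $(A,Q)$ with $Q\ge0$.

Write $P_{ij}=P(A_j(i))$, and let $T$ be the polytope of nonnegative price matrices satisfying \eqref{eq:total}. It contains $Q$. For $P\in T$, let $D_i(P)$ be the set of probability distributions on the apartments $j$ that maximize $U_i(A_j,P)$. The correspondence
\[
(P,y)\ \mapsto\ \Big(\operatorname*{arg\,max}_{P'\in T}\sum_{i,j}y_{ij}P'_{ij}\Big)\times\prod_iD_i(P)
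\]
has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(P,y)$. Linear programming duality gives numbers $\alpha_i,\beta_j$ with $\alpha_i+\beta_j\ge y_{ij}$, where equality holds whenever $P_{ij}>0$.

Choose $j^*$ to maximize $\beta_j$, and consider a player $i$. If $P_{ij^*}=0$, then $j^*$ is a favorite apartment of $i$ because she is miserly. Otherwise $y_{ij^*}=\alpha_i+\beta_{j^*}\ge\alpha_i+\beta_j\ge y_{ij}$ for all $j$. Then $y_{ij^*}>0$, and again $j^*$ is a favorite. Thus $(A,P,j^*)$ satisfies consensus. \qed

\subsection{Proof of Theorem \ref{thm:plainhard}}\label{app:negative}

\emph{Pareto optimality.} In Example~\ref{ex:main}, envy-freeness in apartment $2$ forces equal prices. In apartment $1$, player $2$ must take a weakly cheaper room, so player $1$ pays at least $100$. In $r_{12}$ she would have utility at most $90$ and would envy $r_{11}$. So she takes $r_{11}$ at a price $x\ge100$ with $200-x\ge140-(200-x)/2$, that is, $x\le320/3$.

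Under this assignment, the utilities sum to $100$ in each apartment at any prices. Consensus therefore makes both players indifferent between the apartments. By \eqref{eq:total}, $t_1=(200-x)/2\le50$ and $t_2=x/2\le160/3$. The feasible vector $(60,60)$ is strictly better for both.

\emph{Hardness.} We reduce from \textsc{Partition}, with positive integers $s_1,\dots,s_\ell$ of sum $S$. There are apartments $0,1,\dots,\ell$, all with rent $0$. Let $C=\ell+S/2$. In apartment $0$, both rooms have $u_{1r}(p)=-C-p$ and $u_{2r}(p)=C-p$. In apartment $j\ge1$, with rooms $r_{j1}$ and $r_{j2}$, let
\[
u_{1r}(p)=1-p/\gamma_{1r},\qquad u_{2r}(p)=-1-p/\gamma_{2r},
\]
where $\gamma_{ir}=1$ if $r=r_{ji}$, and $\gamma_{ir}=1+s_j$ otherwise.

In each apartment, both players are indifferent between the rooms at prices $(0,0)$, and otherwise both strictly prefer the cheaper room. So the individually envy-free pairs are exactly those with $Q=0$ and $A$ arbitrary. For every $A$ and $j$ we have $e_j(A,0)=0$. By Lemma~\ref{lem:transport} and strict monotonicity, a negotiated envy-free solution with $t\ge0$ must have $t=0$.

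Let $J$ be the set of $j\ge1$ in which player $1$ takes $r_{j2}$. Then
\[
\sum_jw_{1,A_j(1)}(0)=\sum_{j\in J}s_j-\frac S2=-\sum_jw_{2,A_j(2)}(0).
\]
By Lemma~\ref{lem:transport} with $b=0$, the vector $t=0$ is attainable with $A$ exactly when both outer sums are nonpositive. This happens exactly when $\sum_{j\in J}s_j=S/2$. \qed

\end{document}
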